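\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\diag}{diag}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title{Sharp degree bounds for fractional clique decompositions of balanced multipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $r\geq s\geq3$, let $c(r,s)$ be the supremum of all $c$ such that every $s$-admissible balanced $r$-partite graph on $rn$ vertices with partite minimum degree at least $(1-c)n$ has a fractional $K_s$-decomposition. We determine $c(r,s)$ up to an absolute constant factor for all $r$ and $s$. It has order $1/s$ for $r=s$, order $s^{-3/2}$ for $r=s+1$, and order $(r-s)/(rs)$ for $r\geq s+2$. Moreover, $c(s+1,s)=(2+o(1))s^{-3/2}$, and $c(s+2,s)=1/(s-1)^2$ for all $s\geq35$. These results improve bounds of order $s^{-5}$ and $s^{-6}$ due to Feng, Liu and Yu, and a bound of order $s^{-3}$ due to Montgomery. The main tool is a sufficient condition for a family of pair marginals to come from a joint distribution.
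\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple. We write $d(v)$ for the degree of a vertex $v$, $d(v,U)$ for its number of neighbours in a set $U$, and $E(U_1,U_2)$ for the set of edges between disjoint sets $U_1$ and $U_2$. Put $[r]=\{1,\dots,r\}$.

A \emph{$K_s$-decomposition} of a graph $G$ is a partition of $E(G)$ into copies of $K_s$. A \emph{fractional $K_s$-decomposition} gives nonnegative weights to the copies of $K_s$ so that the copies through each edge have total weight $1$. In dense graphs, the existence of the former reduces largely to the existence of the latter (cf.\ \cite{BKLO,BKLOT}). Montgomery \cite{M19} proved that an $m$-vertex graph with minimum degree at least $(1-\frac1{100s})m$ has a fractional $K_s$-decomposition. Here $\frac1{100s}$ cannot be replaced by any number above $\frac1{s+1}$ \cite{Yuster}. Delcourt and Postle \cite{DP} showed that $\frac14$ is the correct value for $s=3$, while Delcourt, Henderson, Lesgourgues and Postle \cite{DHLP} showed that $\frac1{s+1}$ is too large for every $s\geq4$.

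We study the multipartite problem. An $r$-partite graph $G$ with parts $V_1,\dots,V_r$ is \emph{balanced} if all parts have the same size $n$. Its \emph{partite minimum degree} $\hat\delta(G)$ is the least value of $d(v,V_j)$ with $v\notin V_j$. Let $r\geq s\geq3$. Following Feng, Liu and Yu \cite{FLY}, we call $G$ \emph{$s$-admissible} if
\begin{equation}\label{eq:adm1}
d(v,V_j)\leq \frac{d(v)}{s-1}\quad\text{for all $v$ and $j$,}
\end{equation}
and if, in the case $r=s+1$, also
\begin{equation}\label{eq:adm2}
|E(V_i,V_j)|=\frac1{s-1}\sum_{v\in V_i\cup V_j}d(v)-\frac{|E(G)|}{\binom s2}\quad\text{for all $i\neq j$.}
\end{equation}
These conditions are necessary for a fractional $K_s$-decomposition \cite[Proposition 1.1]{FLY}. For $r=s$ they say that each vertex has equally many neighbours in all other parts.

Let $c(r,s)$ be the supremum of all $c$ such that, for every $n$, every $s$-admissible balanced $r$-partite graph on $rn$ vertices with $\hat\delta(G)\geq(1-c)n$ has a fractional $K_s$-decomposition. For triangles, the bound $c(3,3)\geq0.04$ of Bowditch and Dukes \cite{BD} was recently raised to $0.08$ by Yu and Feng \cite{YF}, to $0.2$ by He and Cheng \cite{HC}, and to $0.231$ by Allsop, Bowtell, Lesgourgues and Petrova \cite{ABLP}. For general $s$ the following was known.

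\begin{Theorem}[\cite{FLY,M17}]\label{thm:known}
Let $s\geq3$ and $r\geq s+2$. Then
\[
c(s,s)\geq\frac1{10^6s^3},\qquad c(s+1,s)\geq\frac1{3s^3(s-2)^2},\qquad c(r,s)\geq\frac1{(s-2)(s+1)(s-1)^4}.
\]
\end{Theorem}

The first bound is due to Montgomery \cite{M17}, and the other two are the main theorems of \cite{FLY}. Our first result is the optimal form of the third bound.

\begin{Theorem}\label{thm:exact}
Let $s\geq35$ and $r\geq s+2$. Every balanced $r$-partite graph $G$ on $rn$ vertices with
\[
\hat\delta(G)\geq\Big(1-\frac1{(s-1)^2}\Big)n
\]
has a fractional $K_s$-decomposition. Moreover, $c(s+2,s)=1/(s-1)^2$.
\end{Theorem}

The next theorem holds for every $s$ and gives the dependence on $r$.

\begin{Theorem}\label{thm:general}
Let $s\geq3$ and $r\geq s+2$. Then
\[
\frac1{s-1}\min\Big\{\frac{r-s}{9(r-2)},\frac1{30}\Big\}\leq c(r,s)\leq\frac{3(r-s)}{s(r-2)}.
\]
In particular, $c(r,s)$ is within an absolute constant factor of $(r-s)/(rs)$.
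\end{Theorem}

For $r\geq200s$, a lower bound of this order already follows by applying \cite{M19} to $G$ directly. The two remaining values of $r$ each behave differently.

\begin{Theorem}\label{thm:s+1}
For every $s\geq3$,
\[
\frac1{15s^{3/2}}\leq c(s+1,s)\leq\frac{2(s+1)}{(s-1)s^{3/2}}.
\]
Moreover, $c(s+1,s)=(2+o(1))s^{-3/2}$ as $s\to\infty$.
\end{Theorem}

\begin{Theorem}\label{thm:s}
For every $s\geq3$, we have $\frac1{10s-6}\leq c(s,s)\leq\frac1{s+1}$.
\end{Theorem}

The upper bound in Theorem \ref{thm:s} is known (cf.\ \cite{BKLOT}). Theorems \ref{thm:general}--\ref{thm:s} improve all three bounds of Theorem \ref{thm:known} for every $s\geq3$. For $s=3$, the results on $c(3,3)$ quoted above are stronger than ours, and the refined estimates in \cite[Lemmas 5.3 and 6.9]{FLY} can be better by a small constant factor.

Theorem \ref{thm:s} has two further consequences. The first improves the constant $100$ of \cite{M19}.

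\begin{Corollary}\label{cor}
Let $s\geq3$.
\begin{enumerate}
\item[\textup{(i)}] Every $m$-vertex graph with minimum degree at least $(1-\frac1{10s})m$ has a fractional $K_s$-decomposition.
\item[\textup{(ii)}] For sufficiently large $n$, every $s$-admissible balanced $s$-partite graph $G$ on $sn$ vertices with $\hat\delta(G)\geq(1-\frac1{10s})n$ has a $K_s$-decomposition.
\end{enumerate}
\end{Corollary}

Part (i) follows from Lemma \ref{lem:tensor} below. Part (ii) follows from \cite[Corollary 1.6]{BKLOT}, by which, for each $\varepsilon>0$ and all large $n$, such a graph has a $K_s$-decomposition once $\hat\delta(G)\geq(1-c(s,s)+\varepsilon)n$. In particular, $s-2$ mutually orthogonal partial Latin squares of large order $n$ with the same filled cells can be completed to mutually orthogonal Latin squares, provided each square uses every row, column and symbol at most $n/(10s)$ times.

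The paper is arranged as follows. Section \ref{sec:upper} gives the upper bounds. Section \ref{sec:marg} proves a theorem on distributions with prescribed pair marginals and deduces Theorem \ref{thm:s}. Section \ref{sec:red} reduces the case $r>s$ to that theorem. Section \ref{sec:s+2} proves Theorems \ref{thm:exact} and \ref{thm:general}, and Section \ref{sec:s+1} proves Theorem \ref{thm:s+1}. Section \ref{sec:conc} lists what remains open.

\section{Obstructions to fractional $K_s$-decompositions}\label{sec:upper}

From now on $G$ is a balanced $r$-partite graph with parts of size $n$. For $i\neq j$ and $x\in V_i$, put
\[
d_j(x)=d(x,V_j)/n,\qquad e_{ij}=|E(V_i,V_j)|/n^2.
\]
Thus $e_{ij}$ is the mean of $d_j$ on $V_i$. When $r=s+1$ we also put
\begin{equation}\label{eq:t}
t_\ell(x)=\frac1{s-1}\sum_{j\neq i}d_j(x)-d_\ell(x)\qquad(x\in V_i,\ \ell\neq i).
\end{equation}

We begin with a known observation (cf.\ \cite{BD,M17}).

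\begin{Lemma}\label{lem:tensor}
Let $r\geq s\geq 3$ and $c<c(r,s)$. Then every $m$-vertex graph $H$ with minimum degree at least $(1-c)m$ has a fractional $K_s$-decomposition. Hence $c(r,s)\leq\frac1{s+1}$.
\end{Lemma}

\begin{proof}
Let $G$ have vertex set $V(H)\times[r]$, with $(u,i)$ adjacent to $(v,j)$ when $uv\in E(H)$ and $i\neq j$. Then $G$ is $s$-admissible and $\hat\delta(G)\geq(1-c)m$. Project a fractional $K_s$-decomposition of $G$ to $H$ and divide it by $r(r-1)$. The last claim follows from the construction in \cite[Section 3]{Yuster}.
\end{proof}

Call a weighting $w$ of the pairs in $[r]$ \emph{$s$-decomposable} if there are numbers $\nu_S\geq0$, indexed by the $s$-subsets of $[r]$, with $\sum_{S\supseteq T}\nu_S=w_T$ for every pair $T$. If $G$ has a fractional $K_s$-decomposition, then $(e_{ij})$ is $s$-decomposable, as one sees by grouping the cliques according to the parts they meet.

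\begin{Lemma}\label{lem:two}
Let $r=s+2$. For any weighting $w$, the system $\sum_{L\cap T=\emptyset}\nu_L=w_T$, in which $L$ and $T$ run over the pairs in $[r]$, has the unique solution
\begin{equation}\label{eq:inv}
\binom s2\nu_L=\binom{s-1}2w_L-\frac{s-2}2\sum_{|T\cap L|=1}w_T+\sum_{T\cap L=\emptyset}w_T.
\end{equation}
In particular, every weighting with values in $[1-(s-1)^{-2},1]$ is $s$-decomposable.
\end{Lemma}

\begin{proof}
Substitute the system into the right side of \eqref{eq:inv}. The coefficient of $\nu_{L'}$ is $\binom s2$ if $L'=L$. It is $-\frac{s-2}2(s-1)+\binom{s-1}2=0$ if $|L'\cap L|=1$, and $\binom{s-1}2-(s-2)^2+\binom{s-2}2=0$ if $L'\cap L=\emptyset$. So \eqref{eq:inv} inverts this square system. The coefficients on its right side sum to $1$, and the positive ones sum to $(s-1)^2$. Hence $\binom s2\nu_L\geq1-c(s-1)^2$ whenever $w$ has values in $[1-c,1]$.
\end{proof}

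\begin{Proposition}\label{prop:up2}
Let $s\geq3$ and $r\geq s+2$. Then $c(s+2,s)\leq\frac1{(s-1)^2}$ and $c(r,s)\leq\frac{3(r-s)}{s(r-2)}$.
\end{Proposition}

\begin{proof}
Let $F$ be a graph on $[r]$ with maximum degree $\Delta$, let $c\in(0,1)$ be rational, and let $cn$ be an integer. From the complete $r$-partite graph, delete a $cn$-regular bipartite graph between $V_i$ and $V_j$ for each $ij\in E(F)$. The resulting graph has $\hat\delta\geq(1-c)n$. If $c\Delta\leq r-s$, then all degrees are at least $(s-1)n$, so it is $s$-admissible.

For the first bound, let $F$ consist of a pair $L$ and all pairs disjoint from $L$. With $w=(e_{ij})$, \eqref{eq:inv} gives $\binom s2\nu_L=1-c(s-1)^2$. Take $c$ slightly larger than $(s-1)^{-2}$. Then $\nu_L<0$, while $c\Delta=c(s-1)\leq2$.

For the second bound, let $r'=2\lceil r/2\rceil$ and let $F$ be the disjoint union of cliques of orders $\lfloor r/2\rfloor$ and $\lceil r/2\rceil$. The ratio of non-edges to edges of $F$ is $r'/(r'-2)$. Every $s$-set contains at most $s^2/4$ non-edges and at least $s(s-2)/4$ edges of $F$. So if $(e_{ij})$ is $s$-decomposable, then $s(1-c)(r'-2)\geq(s-2)r'$, that is,
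\[
c\leq c_0:=\frac{2(r'-s)}{s(r'-2)}.
\]
As $c_0<1$ and $c_0\Delta=(r'-s)/s<r-s$, we may take $c$ slightly larger than $c_0$. Finally, $2(r'-s)\leq3(r-s)$.
\end{proof}

For $r=s+1$ the obstruction comes from the degrees of individual vertices.

\begin{Proposition}\label{prop:up1}
Let $s\geq3$ and $W=\frac{s+1}{s-1}$. Then $c(s+1,s)\leq2Ws^{-3/2}$.
\end{Proposition}

\begin{proof}
For $s\leq4$ this follows from Lemma \ref{lem:tensor}. For $s\geq5$ we have $2Ws^{-3/2}<\frac2{s+2}$. Take a rational $c$ strictly between these two numbers, and an even $n$ with $cn$ an integer. Choose signs $\tau_1,\dots,\tau_{s+1}\in\{\pm1\}$ with sum $\Sigma\in\{0,1\}$. Give each vertex $x$ a sign $\sigma(x)$, with each sign used on half of each part. Obtain $G$ from the complete $(s+1)$-partite graph by deleting, for all $i<j$, a $cn$-regular bipartite graph between
\[
\{x\in V_i:\sigma(x)=\tau_j\}\quad\text{and}\quad\{y\in V_j:\sigma(y)=\tau_i\}.
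\]
Then $d_j(x)=1-c(1+\sigma(x)\tau_j)/2$. All $e_{ij}$ equal $1-c/2$ and all degrees are at least $(s-1)n$, so $G$ is $s$-admissible.

Suppose that $G$ has a fractional $K_s$-decomposition, with weights $n^2w(K)$. Then $\sum_K w(K)=W(1-c/2)$. Put $Y(K)=\sum_{x\in K}\sigma(x)$, and put $Z(K)=\tau_\ell$, where $V_\ell$ is the part missed by $K$. We have
\[
\sum_KwY^2=sW\Big(1-\frac c2\Big)-c\sum_{i<j}\tau_i\tau_j\leq sW\Big(1-\frac c2\Big)+\frac{c(s+1)}2\leq sW.
\]
In the decomposition, the cliques that contain $x$ and miss $V_\ell$ have total weight $\frac{d(x)}{s-1}-d(x,V_\ell)=nt_\ell(x)$. The mean of $\sigma t_\ell$ on $V_i$ is $\frac c2\big(\tau_\ell-\frac{\Sigma-\tau_i}{s-1}\big)$. Therefore
\[
\sum_KwYZ=\frac c2\sum_{i=1}^{s+1}\Big(s-\frac{(\Sigma-\tau_i)^2}{s-1}\Big)\geq\frac c2\Big(s^2+s-\frac{2s}{s-1}\Big)\geq\frac{cs^2}2.
\]
The Cauchy--Schwarz inequality now gives $c^2s^4/4\leq sW^2$, contrary to the choice of $c$.
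\end{proof}

\section{Distributions with prescribed pair marginals}\label{sec:marg}

A \emph{pair system} on finite sets $X_1,\dots,X_s$ consists of probability distributions $\pi_i$ on $X_i$ and, for $i<j$, distributions $p_{ij}$ on $X_i\times X_j$ with marginals $\pi_i$ and $\pi_j$. We discard points of probability zero and call
\[
f_{ij}(x,y)=\frac{p_{ij}(x,y)}{\pi_i(x)\pi_j(y)}
\]
the \emph{densities} of the system. We write $f_{ji}(y,x)=f_{ij}(x,y)$, and likewise for other functions indexed by pairs. The system is \emph{$\eta$-bounded} if all densities are at most $1+\eta$. A \emph{realization} is a distribution on $X_1\times\dots\times X_s$ whose pair marginals are the $p_{ij}$.

\begin{Theorem}\label{thm:marg}
Let $s\geq3$. Every $\frac1{5s-4}$-bounded pair system on $s$ sets has a realization.
\end{Theorem}

The proof conditions on one coordinate at a time. The point is that each step increases $\eta$ by only $O(\eta^2)$, and this is a statement about three sets.

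\subsection{Pair systems on three sets}

We use the realization of maximum entropy. The normal form in Step 1 below is the standard reparameterization given by belief propagation on a cycle (cf.\ \cite{WJW,Weiss}). Weights of product form and continuation arguments were also used by Tran \cite{Tran}, for fractional decompositions of random hypergraphs. For $0\leq\theta<1$ put
\[
\phi(\theta)=\frac{1+\theta^3}{1-\theta^2}=1+\frac{\theta^2}{1-\theta}.
\]

\begin{Lemma}\label{lem:three}
Let $0<\theta_0<1$ and $(1+\eta)\phi(\theta_0)^2<1+\theta_0$. Then every $\eta$-bounded pair system on three sets has a realization $P$ such that, pointwise,
\[
P\leq\phi(\theta_0)^4\,\pi_1\pi_2\pi_3\,f_{12}f_{23}f_{31}.
\]
\end{Lemma}

\begin{proof}
\emph{Step 1: a normal form.} Call a distribution $P$ \emph{factorized} if
\[
P(x,y,z)=\Psi_1(x,y)\Psi_2(y,z)\Psi_3(z,x)
\]
for positive matrices $\Psi_i$. We may choose the $\log\Psi_i$ to depend linearly on $\log P$. Divide $\Psi_1$ by the Perron eigenvalue of $\Psi_1\Psi_2\Psi_3$. Let $R_1$ and $L_1$ be the positive right and left eigenvectors of the new product, for the eigenvalue $1$, scaled so that $\sum_xR_1(x)=L_1R_1=1$. Put
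\[
R_3=\Psi_3R_1,\quad R_2=\Psi_2R_3,\quad L_2=L_1\Psi_1,\quad L_3=L_2\Psi_2.
\]
Then $R_i=\Psi_iR_{i+1}$ and $L_{i+1}=L_i\Psi_i$ for all $i$, with indices modulo $3$. Define
\[
\sigma_i(x)=L_i(x)R_i(x),\qquad v_{i,i+1}(x,y)=\frac{\Psi_i(x,y)}{R_i(x)L_{i+1}(y)}.
\]
Each $\sigma_i$ is a probability distribution. In Steps 1 and 2, means are taken with respect to the $\sigma_i$. Each $v_{ij}$ has mean $1$ in either variable, and
\begin{equation}\label{eq:normal}
P=T^{-1}\sigma_1\sigma_2\sigma_3\,v_{12}v_{23}v_{31}
\end{equation}
for a constant $T>0$. Let $1+\theta(P)$ be the largest value taken by any $v_{ij}$. Then $\theta(P)\geq0$, and $\theta(P)$ is continuous in $P$ because the Perron eigenvalue is simple.

\emph{Step 2: estimates.} Suppose that a factorized $P$ realizes an $\eta$-bounded system with marginals $\pi_i$ and densities $f_{ij}$, and that $\theta=\theta(P)<1$. For $\{i,j,k\}=\{1,2,3\}$ put
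\[
M_{ij}(x,y)=\E_z\,v_{ik}(x,z)v_{jk}(y,z),\qquad\tau_i(x)=\E_y\,v_{ij}(x,y)M_{ij}(x,y).
\]
The function $\tau_i$ does not depend on the choice of $j$, and it has mean $T$. The functions $g_{ij}=1+\theta-v_{ij}$ are nonnegative and have mean $\theta$ in either variable. Expanding the products gives
\begin{align*}
M_{ij}(x,y)&=1-\theta^2+\E_z\,g_{ik}(x,z)g_{jk}(y,z),\\
\tau_i(x)&=1+\theta^3-\E_{y,z}\,g_{ij}(x,y)g_{jk}(y,z)g_{ki}(z,x).
\end{align*}
Also $M_{ij}\leq1+\theta$, and $\tau_i(x)$ is a weighted mean of values of $M_{ij}$. Hence
\begin{equation}\label{eq:ranges}
1-\theta^2\leq M_{ij}\leq1+\theta,\qquad1-\theta^2\leq\tau_i,\,T\leq1+\theta^3.
\end{equation}
By \eqref{eq:normal}, $\pi_i=\sigma_i\tau_i/T$ and $p_{ij}=\sigma_i\sigma_jv_{ij}M_{ij}/T$. It follows that
\[
v_{ij}=\frac{f_{ij}\tau_i\tau_j}{TM_{ij}},\qquad
P=\pi_1\pi_2\pi_3f_{12}f_{23}f_{31}\cdot\frac{\tau_1\tau_2\tau_3}{TM_{12}M_{23}M_{31}}.
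\]
Together with \eqref{eq:ranges}, these identities give
\begin{equation}\label{eq:boot}
1+\theta\leq(1+\eta)\phi(\theta)^2,\qquad
\frac{(1-\theta)^3}{(1+\theta)^4}\leq\frac P{\pi_1\pi_2\pi_3f_{12}f_{23}f_{31}}\leq\phi(\theta)^4.
\end{equation}
In particular, $\theta(P)\neq\theta_0$.

\emph{Step 3: continuation.} Now take the system in the statement. For $t\in[0,1]$, let $\mathcal S_t$ be the system with the same $\pi_i$ and with densities $1+t(f_{ij}-1)$. It is $\eta$-bounded, and its densities are at least $1-t$. Put $H=\pi_1\pi_2\pi_3(f_{12}+f_{23}+f_{31}-3)$. Adding $\varepsilon H$ to a function with the marginals of $\mathcal S_t$ gives a function with the marginals of $\mathcal S_{t+\varepsilon}$.

Let $I$ be the set of $t\in[0,1)$ for which $\mathcal S_t$ has a strictly positive realization. This set contains $0$, is convex, and is open in $[0,1)$. So $I=[0,t^*)$ with $0<t^*\leq1$.

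For $t\in I$, let $P_t$ be the realization of $\mathcal S_t$ of maximum entropy, which is unique by strict concavity. It is strictly positive, because $-u\log u$ has infinite slope at $0$. By Lagrange multipliers it is factorized. It is also continuous in $t$. Indeed, if $t_k\to t$ in $I$, then $P_t+(t_k-t)H$ realizes $\mathcal S_{t_k}$ for large $k$. So every limit point of $(P_{t_k})$ realizes $\mathcal S_t$ and has at least the entropy of $P_t$, and therefore equals $P_t$.

For $P_0=\pi_1\pi_2\pi_3$, each $v_{ij}$ has rank one, and so is identically $1$. Thus $\theta(P_0)=0$. By continuity and Step 2, $\theta(P_t)<\theta_0$ for all $t\in I$. Let $P$ be a limit point of $P_t$ as $t\uparrow t^*$. It realizes $\mathcal S_{t^*}$. If $t^*<1$, then the lower bound on $P_t$ in \eqref{eq:boot} shows that $P$ is strictly positive, so $t^*\in I$, a contradiction. Hence $t^*=1$, and the upper bound in \eqref{eq:boot} passes to the limit.
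\end{proof}

\subsection{Proofs of Theorems \ref{thm:marg} and \ref{thm:s}}

\begin{proof}[Proof of Theorem \ref{thm:marg}]
We use induction on $s$. For $s=3$, apply Lemma \ref{lem:three} with $\eta=\frac1{11}$ and $\theta_0=\frac16$, noting that $\frac{12}{11}(\frac{31}{30})^2<\frac76$.

Let $s\geq4$. Put $q=5s-7\geq13$, $\eta=\frac1{q+3}$ and $\theta_0=\frac1q$. Then $\phi(\theta_0)=1+1/N$ with $N=q(q-1)$. Since $q^2-11q-3>0$ and $q^2-13q+17>0$, we have
\begin{align*}
\phi(\theta_0)^2&\leq1+\frac2{N-1}<1+\frac3{q(q+4)}=\frac{1+\theta_0}{1+\eta},\\
\phi(\theta_0)^4&\leq1+\frac4{N-3}\leq1+\frac5{(q-2)(q+4)}=\frac{1+\eta'}{1+\eta},
\end{align*}
where $\eta'=\frac1{q-2}=\frac1{5(s-1)-4}$. For each pair $i<j<s$, let $P_{ij}$ be the realization on $X_i\times X_j\times X_s$ given by Lemma \ref{lem:three}. For $z\in X_s$ put
\[
\pi_i^z(x)=\pi_i(x)f_{is}(x,z),\qquad p_{ij}^z(x,y)=P_{ij}(x,y,z)/\pi_s(z).
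\]
The marginals of $p_{ij}^z$ are $\pi_i^z$ and $\pi_j^z$, so this is a pair system on $X_1,\dots,X_{s-1}$. It is $\eta'$-bounded, since
\[
p_{ij}^z\leq\phi(\theta_0)^4f_{ij}\,\pi_i^z\pi_j^z\leq(1+\eta')\pi_i^z\pi_j^z.
\]
By induction it has a realization $P^z$. Then $\pi_s(z)P^z(x_1,\dots,x_{s-1})$ realizes the original system.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:s}]
The upper bound is in Lemma \ref{lem:tensor}. Let $G$ be $s$-admissible and $s$-partite with $\hat\delta(G)\geq(1-c)n$, where $c=\frac1{10s-6}$. Then $d_j(x)$ does not depend on $j$, and so all $e_{ij}$ have a common value $e$. The uniform distributions on the sets $E(V_i,V_j)$ therefore form a pair system, with $\pi_i(x)=d_j(x)/(en)$. Its densities are at most
\[
\frac e{(1-c)^2}\leq\frac1{1-2c}=1+\frac1{5s-4}.
\]
Theorem \ref{thm:marg} gives a realization $P$. It is supported on cliques, since non-edges have probability $0$. Thus $en^2P$ is a fractional $K_s$-decomposition.
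\end{proof}

\section{Problem reduction}\label{sec:red}

For $r>s$ we split $G$ into weighted $s$-partite graphs to which Theorem \ref{thm:marg} applies. We first divide the degrees among the pieces, and then the edges.

A \emph{template} for $G$ consists of a finite set $\Omega$ and, for each $\omega\in\Omega$, a weight $\nu_\omega\geq0$, an $s$-set $S_\omega\subseteq[r]$ and a real function $a_\omega$ on $\bigcup_{i\in S_\omega}V_i$. Writing $\Omega_{ij}=\{\omega:i,j\in S_\omega\}$, we require that
\begin{enumerate}
\item[(T1)] $a_\omega$ has mean zero on $V_i$ for each $i\in S_\omega$;
\item[(T2)] $\sum_{\omega\in\Omega_{ij}}\nu_\omega(1+a_\omega(x))=d_j(x)$ for all $i\neq j$ and $x\in V_i$.
\end{enumerate}
Averaging (T2) over $V_i$ shows that the numbers $\nu_\omega/e_{ij}$ form a probability distribution on $\Omega_{ij}$. With covariances taken in this distribution, put
\[
\beta=\max\big\{|\Cov(a_\omega(x),a_\omega(y))|:i\neq j,\ x\in V_i,\ y\in V_j\big\}.
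\]
The following lemma will divide the edges.

\begin{Lemma}\label{lem:split}
Let $X,Y,Z$ be finite probability spaces and $0\leq\eta<1$. Let $f:X\times Y\to[0,1+\eta]$ have mean $1$ in either variable. Let $u:X\times Z\to[-\alpha,\alpha]$ and $u':Y\times Z\to[-\alpha,\alpha]$ have mean $0$ in either variable, and put $k(x,y)=\E_z\,u(x,z)u'(y,z)$. Then there is a function $R$ on $X\times Y\times Z$ with $|R|\leq2\eta\alpha(1+5\alpha)/(1-\eta)$ such that
\[
F=f\cdot\big((1+u)(1+u')-k+R\big)
\]
satisfies $\E_zF=f$, $\E_yF=1+u$ and $\E_xF=1+u'$.
\end{Lemma}

\begin{proof}
Put $Qh=\E_y[fh]$ for functions $h$ of $y$, and $Q^*h=\E_x[fh]$ for functions $h$ of $x$. If $h$ has mean zero, then so does $Qh$, and $Qh=-\E_y[(1+\eta-f)h]$ gives $\|Qh\|_\infty\leq\eta\|h\|_\infty$. The same holds for $Q^*$. Define
\[
\psi=\E_z[u\,Qu']-(1+u)Qu',\qquad\psi'=\E_z[u'\,Q^*u]-(1+u')Q^*u.
\]
The three required identities are equivalent to $f\,\E_zR=0$, $\E_y[fR]=\psi$ and $\E_x[fR]=\psi'$.

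We have $\E_z\psi=\E_z\psi'=0$. Since $\E_x[u\,Qu']=\E_y[u'\,Q^*u]$, the means $\E_x\psi$ and $\E_y\psi'$ have a common value $m(z)$, and $|m|\leq2\eta\alpha^2$. Both $|\psi-m|$ and $|\psi'-m|$ are at most $\eta\alpha(1+4\alpha)$. For each $z$, the contraction principle gives unique mean-zero functions $A(\cdot,z)$ on $X$ and $B(\cdot,z)$ on $Y$ with
\[
A+QB=\psi-m,\qquad B+Q^*A=\psi'-m.
\]
They satisfy $|A|,|B|\leq\eta\alpha(1+4\alpha)/(1-\eta)$. By linearity, $\E_zA=\E_zB=0$. Take $R=m+A+B$.
\end{proof}

\begin{Lemma}\label{lem:red}
Let $\hat\delta(G)\geq(1-c)n$, and let a template for $G$ be given. Then $G$ has a fractional $K_s$-decomposition in each of the following cases.
\begin{enumerate}
\item[\textup{(i)}] All $|a_\omega|\leq\alpha_0$, where $5\alpha_0+6c\leq1$, and $5c+2\beta\leq\frac1{5s-4}$.
\item[\textup{(ii)}] All $1+a_\omega$ have values in $[\delta,1/\delta]$, and $c+\beta\leq\varepsilon/s$, where $\varepsilon>0$ is sufficiently small in terms of $\delta>0$ alone.
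\end{enumerate}
\end{Lemma}

\begin{proof}
Discard all $\omega$ of weight zero and fix $i\neq j$. Let $X=V_i$ and $Y=V_j$ carry the distributions $\pi(x)=d_j(x)/(ne_{ij})$ and $\pi'(y)=d_i(y)/(ne_{ij})$, and let $Z=\Omega_{ij}$. Put $\eta=(1-c)^{-2}-1$ and
\[
f(x,y)=\frac{e_{ij}\mathbf 1_{xy\in E(G)}}{d_j(x)d_i(y)},\quad
1+u(x,\omega)=\frac{e_{ij}(1+a_\omega(x))}{d_j(x)},\quad
1+u'(y,\omega)=\frac{e_{ij}(1+a_\omega(y))}{d_i(y)}.
\]
The ratios $e_{ij}/d_j(x)$ and $e_{ij}/d_i(y)$ lie in $[1-c,(1-c)^{-1}]$. So $|u|,|u'|\leq\alpha$ and $1+u,1+u'\geq\mu$, where we may take $(\alpha,\mu)=(\frac15,\frac45)$ in case (i) and $(\alpha,\mu)=(2/\delta,\delta/2)$ in case (ii). By (T1) and (T2), Lemma \ref{lem:split} applies, with $|k|\leq(1+\eta)\beta$. It gives a function $F$ with
\[
1-\xi\leq\frac F{f(1+u)(1+u')}\leq1+\xi,\qquad
\xi=\frac1{\mu^2}\Big((1+\eta)\beta+\frac{2\eta\alpha(1+5\alpha)}{1-\eta}\Big),
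\]
where $f\neq0$, and $F=0$ elsewhere. We claim that
\begin{equation}\label{eq:xi}
(1+\eta)(1+\xi)\leq1+\frac1{5s-4}.
\end{equation}
In case (ii) this holds because $\eta+\xi=O_\delta(c+\beta)$. In case (i) we have $c\leq\frac1{55}$, so $\eta\leq2.06c\leq0.04$, and
\[
\eta+(1+\eta)\xi\leq\eta+1.04\cdot\tfrac{25}{16}(1.04\beta+0.84\eta)\leq5c+2\beta.
\]

By \eqref{eq:xi}, $\xi<1$ and so $F\geq0$. Put $p_{ij}^\omega(x,y)=\pi(x)\pi'(y)F(x,y,\omega)$. This is a distribution supported on $E(V_i,V_j)$. Its marginal on $V_i$ is $(1+a_\omega(x))/n$, which does not depend on $j$, and similarly on $V_j$. Hence, for each $\omega$, the distributions $p_{ij}^\omega$ with $i,j\in S_\omega$ form a pair system. It is $\frac1{5s-4}$-bounded by \eqref{eq:xi}. Theorem \ref{thm:marg} gives a realization $P^\omega$, which is supported on copies of $K_s$ in $G$. The weighting $n^2\sum_\omega\nu_\omega P^\omega$ gives each edge $xy\in E(V_i,V_j)$ the total weight $n^2e_{ij}\pi(x)\pi'(y)f(x,y)=1$.
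\end{proof}

\section{Proofs of Theorems \ref{thm:exact} and \ref{thm:general}}\label{sec:s+2}

The upper bounds are given by Proposition \ref{prop:up2}, so it remains to construct templates. For $x\in V_i$ and $j\neq i$, put $\Delta_j(x)=d_j(x)-e_{ij}$. This function has mean zero on $V_i$, and $|\Delta_j|\leq c$ when $\hat\delta(G)\geq(1-c)n$.

\subsection{The exact bound}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
By averaging over all choices of $s+2$ parts, we may assume that $r=s+2$. Put $c=(s-1)^{-2}$. Let $\Omega$ be the set of pairs $L\subseteq[r]$, let $S_L=[r]\setminus L$, and let $\nu_L\geq0$ be given by Lemma \ref{lem:two} for $w=(e_{ij})$.

The matrix of the system in Lemma \ref{lem:two} is the adjacency matrix of the Kneser graph on pairs, whose eigenvalues are $\binom s2$, $-(s-1)$ and $1$ (cf.\ \cite[Section 9.4]{GR}). So its inverse does not increase Euclidean norms. With $\nu^*=(1-c/2)/\binom s2$, this gives
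\begin{equation}\label{eq:l2}
\sum_L(\nu_L-\nu^*)^2\leq\sum_{i<j}\Big(e_{ij}-1+\frac c2\Big)^2\leq\binom{s+2}2\frac{c^2}4.
\end{equation}

Fix $i$ and put $N=[r]\setminus\{i\}$. Let $B$ be the symmetric matrix indexed by $N$ with $B_{jk}=\nu_{\{j,k\}}$ for $j\neq k$ and $B_{jj}=\sum_{k\in N\setminus\{j\}}\nu_{\{j,k\}}$. Since $\sum_{k\in N}e_{ik}=(s-1)\sum_{L\subseteq N}\nu_L$, we have
\[
B_{jj}=\frac1{s-1}\sum_{k\in N}e_{ik}-e_{ij}\geq\frac{2-sc}{s-1}.
\]
The off-diagonal part of $B$ is $\nu^*(J-I)+B'$, where $J$ is the all-ones matrix. By \eqref{eq:l2}, $B'$ has Frobenius norm at most $(s+2)c/2$. Hence the least eigenvalue of $B$ is at least
\[
\frac{2-sc}{s-1}-\frac2{s(s-1)}-\frac{(s+2)c}2\geq\Big(\frac{3s}2-6\Big)c\geq1.3sc.
\]

For $x\in V_i$, define vectors $m,b\in\mathbb R^N$ and numbers $a_L(x)$, for $L\subseteq N$, by
\[
m_j=\frac1{s-1}\sum_{k\in N}\Delta_k(x)-\Delta_j(x),\qquad b=B^{-1}m,\qquad a_{\{j,k\}}(x)=b_j+b_k.
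\]
Condition (T1) holds by linearity. The equation $Bb=m$ says that $\sum_{L\subseteq N,\,j\in L}\nu_La_L(x)=m_j$. Therefore
\[
\sum_{L\subseteq N\setminus\{j\}}\nu_La_L(x)=\frac12\sum_{k\in N}m_k-m_j=\Delta_j(x),
\]
which gives (T2).

The map $(\Delta_j)\mapsto(m_j)$ is symmetric with eigenvalues $\frac2{s-1}$ and $-1$, so $\|m\|_2\leq c\sqrt{s+1}$. It follows that
\[
|a_L(x)|\leq\sqrt2\,\|b\|_2\leq\frac{\sqrt{2(s+1)}}{1.3s}\leq0.19,\qquad
\sum_{L\subseteq N}\nu_La_L(x)^2=b^\top m\leq\frac{(s+1)c}{1.3s}.
\]
By the Cauchy--Schwarz inequality, $\beta\leq\frac{(s+1)c}{1.3s(1-c)}\leq0.8c$. For $s\geq35$ we have $5c+2\beta\leq6.6c\leq\frac1{5s-4}$, so Lemma \ref{lem:red}(i) applies.
\end{proof}

\subsection{General $r$}

We first iterate Lemma \ref{lem:two}.

\begin{Lemma}\label{lem:parts}
Let $r\geq s+2$ and $\gamma=\frac{r-s}{3(s-1)(r-2)}$. Every weighting of the pairs in $[r]$ with values in $[1-\gamma,1]$ is $s$-decomposable.
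\end{Lemma}

\begin{proof}
Put $\Pi_m=\prod_{j=0}^{m-1}(1-(s-1+2j)^{-2})$. We show by induction on $m$ that every weighting on $s+2m$ points with values in $[\Pi_m,1]$ is $s$-decomposable. This is trivial for $m=0$. Given a weighting $w$ on $s+2m+2$ points with values in $[\Pi_{m+1},1]$, write $w_T=w'_Tw''_T$ with $w'_T\in[\Pi_m,1]$ and $w''_T\in[1-(s+2m-1)^{-2},1]$. By Lemma \ref{lem:two}, $w''$ is $(s+2m)$-decomposable. So $w$ is a nonnegative combination of restrictions of $w'$ to sets of $s+2m$ points, and these are $s$-decomposable by induction.

Now take $m=\lfloor(r-s)/2\rfloor\geq(r-s)/3$. If $r-s$ is odd, average over the subsets of $r-1$ points. It remains to check that $\Pi_m\leq1-\gamma$. This follows from
\[
\frac1{\Pi_m}\geq1+\sum_{j=0}^{m-1}\frac1{(s-2+2j)(s+2j)}=1+\frac m{(s-2)(s-2+2m)}\geq1+\frac{r-s}{3(s-2)(r-2)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
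Let $c$ be the stated lower bound, so that $c\leq\frac1{60}$, and let $\hat\delta(G)\geq(1-c)n$. Let $\Omega$ consist of two copies of the family of $s$-subsets of $[r]$.

The numbers $3e_{ij}-2$ lie in $[1-3c,1]$. By Lemma \ref{lem:parts}, we can weight the first copy so that the sets containing $i$ and $j$ have total weight $e_{ij}-\frac23$. On this copy put $a_\omega=0$.

Give each set $S$ in the second copy the weight $\frac23\binom{r-2}{s-2}^{-1}$. For $i\in S$ and $x\in V_i$ put $a_S(x)=\frac32\lambda_S(x)$, where
\[
\lambda_S=\bar\Delta+\frac{r-2}{r-s}\sum_{k\in S\setminus\{i\}}(\Delta_k-\bar\Delta),\qquad\bar\Delta=\frac1{r-1}\sum_{k\neq i}\Delta_k.
\]
Condition (T1) is clear. Let $S$ be a uniformly random $s$-set containing $i$ and $j$. Then the sum in $\lambda_S$ has mean $(1-\frac{s-2}{r-2})(\Delta_j-\bar\Delta)$. So $\E\lambda_S=\Delta_j$, which gives (T2).

That sum equals $\frac1{r-1}\sum_{k\in S\setminus\{i\}}\sum_{l\notin S}(\Delta_k-\Delta_l)$. Hence $|\lambda_S|\leq(2s-1)c\leq\frac1{12}$, and $|a_S|\leq\frac18$. The variance formula for sampling without replacement gives
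\[
\E\lambda_S^2\leq c^2+\Big(\frac{r-2}{r-s}\Big)^2\frac{(s-2)(r-s)}{r-3}\,c^2
\leq c^2+\frac{(s-1)(r-2)}{r-s}\,c^2\leq\Big(\frac1{60}+\frac19\Big)c.
\]
By the Cauchy--Schwarz inequality, $\beta\leq\frac1{1-c}\cdot\frac23\cdot\frac94\cdot(\frac1{60}+\frac19)c\leq\frac c5$. Thus
\[
5c+2\beta\leq\frac{5.4}{30(s-1)}\leq\frac1{5s-4},
\]
and Lemma \ref{lem:red}(i) applies.
\end{proof}

\section{The case $r=s+1$}\label{sec:s+1}

In this section $r=s+1$, and $G$ is $s$-admissible with $\hat\delta(G)\geq(1-c)n$, where $sc<1$. Recall $t_\ell$ from \eqref{eq:t}. By \eqref{eq:adm2}, the mean of $t_\ell$ on $V_i$ is
\[
\nu_\ell=\frac1{n^2}\Big(\frac{|E(G)|}{\binom s2}-\frac1{s-1}\sum_{v\in V_\ell}d(v)\Big)
\]
for every $i\neq\ell$ (cf.\ \cite[Lemma 2.1]{FLY}). Since $(s-1)t_\ell=\sum_{j\neq i,\ell}d_j-(s-2)d_\ell$ on $V_i$, we have
\begin{equation}\label{eq:trange}
(s-1)t_\ell(x),\ (s-1)\nu_\ell\in[1-sc,1+sc].
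\end{equation}
Also $\sum_{\ell\neq i,j}t_\ell(x)=d_j(x)$ for $x\in V_i$. So the weights $\nu_\ell$, the sets $S_\ell=[r]\setminus\{\ell\}$ and the functions $a_\ell=t_\ell/\nu_\ell-1$ form a template, which we call the \emph{basic template}.

When $c$ has order $s^{-3/2}$, the covariances of the basic template can have order $1/s$. To reach the constant $2$, we cancel them with the following negatively correlated random variables.

\begin{Lemma}\label{lem:neg}
Let $0<\kappa<2$. There is $\delta>0$ such that the following holds for all large $s$. For any $p_1,\dots,p_{s+1}\in[0,1]$, there are random variables $Z_1,\dots,Z_{s+1}$ on a finite probability space such that $\E Z_i=0$, $\E Z_iZ_j=-\kappa^2/s$ for $i\neq j$, and
\[
\delta\leq1+(g-p_i)Z_i\leq1/\delta\qquad\text{for all }g\in[0,1].
\]
\end{Lemma}

\begin{proof}
Fix an even $q$ with $\gamma:=1-3/q>\kappa/2$. If $p_i\leq\frac12$, put $m_i=\max\{1,\lceil qp_i\rceil\}$. Otherwise put $m_i=q-\max\{1,\lceil q(1-p_i)\rceil\}$. Then $1\leq m_i\leq q-1$ and
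\begin{equation}\label{eq:round}
p_i\leq\Big(1+\frac2q\Big)\frac{m_i}q,\qquad1-p_i\leq\Big(1+\frac2q\Big)\frac{q-m_i}q.
\end{equation}
For $m\in[q-1]$, let $N_m$ be the least multiple of $q$ that is at least $|\{i:m_i=m\}|+\sqrt s$. Fill urn $m$ with $N_m$ balls, of which $N_mm/q$ are labelled $q/m$ and the rest are labelled $-q/(q-m)$. These labels have mean $0$ and variance $v_m=q^2/(m(q-m))\geq4$.

For each $i$, draw a label $U_i$ from urn $m_i$, without replacement and independently for different urns. For $i\neq j$, the mean of $\gamma^2U_iU_j$ is $0$ if $m_i\neq m_j$, and is $-D_m$ if $m_i=m_j=m$, where $D_m=\gamma^2v_m/(N_m-1)$. By \eqref{eq:round},
\[
\frac1q\leq1-\gamma\Big(1+\frac2q\Big)\leq1+(g-p_i)\gamma U_i\leq1+q.
\]

For large $s$ we have
\[
\frac{\kappa^2}s\sum_m\frac1{D_m}\leq\frac{\kappa^2(s+1+q\sqrt s+q^2)}{4\gamma^2s}\leq1.
\]
By the Cauchy--Schwarz inequality, the matrix $M=\diag(D_m)-(\kappa^2/s)J$ is then positive semidefinite. Let $\zeta$ be the image under $M^{1/2}$ of a uniformly random sign vector, independent of the $U_i$. Then $\zeta$ has mean zero and covariance matrix $M$, and $|\zeta_m|\leq\sqrt{qD_m}=O(s^{-1/4})$. The variables $Z_i=\gamma U_i+\zeta_{m_i}$ have the required properties, with $\delta=1/(2q)$.
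\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:s+1}]
The upper bound is Proposition \ref{prop:up1}.

First let $c=1/(15s^{3/2})$. By \eqref{eq:trange}, the basic template has $|a_\ell|\leq2sc/(1-sc)\leq0.14/\sqrt s$, and hence $\beta\leq0.02/s$. Thus
\[
5c+2\beta\leq\frac1s\Big(\frac1{3\sqrt s}+0.04\Big)\leq\frac1{5s-4}.
\]
The last inequality is checked directly for $s=3,4$, and for $s\geq5$ the bracket is less than $\frac15$. So Lemma \ref{lem:red}(i) applies.

Now fix $0<\kappa<2$, let $c=\kappa s^{-3/2}$, and let $s$ be large. All implicit constants depend only on $\kappa$. For $x\in V_i$, put $g_k(x)=(1-d_k(x))/c\in[0,1]$ for $k\neq i$, and $g_i(x)=0$. Let $p_{ik}$ be the mean of $g_k$ on $V_i$, and put
\[
h_k(x)=g_k(x)-p_{ik},\qquad\bar h(x)=\frac1{s+1}\sum_{k=1}^{s+1}h_k(x).
\]
Then $t_\ell-\nu_\ell=c\,(h_\ell-\frac{s+1}{s-1}\bar h)$. By \eqref{eq:trange}, $\nu_\ell=(1+O(s^{-1/2}))/s$. Hence
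\[
a_\ell=sc\,(h_\ell-\bar h)+O(1/s),
\]
and the distribution on $\Omega_{ij}$ is within total variation distance $O(s^{-1/2})$ of the uniform distribution on $[s+1]$. As $s^2c^2=\kappa^2/s$, for $x\in V_i$ and $y\in V_j$ we obtain
\begin{equation}\label{eq:cov}
\Cov(a_\ell(x),a_\ell(y))=\frac{\kappa^2}s\Big(\frac1{s+1}\sum_kh_k(x)h_k(y)-\bar h(x)\bar h(y)\Big)+O(s^{-3/2}).
\end{equation}

Define a random function $b$ on $V(G)$ as follows. Choose $k\in[s+1]$ uniformly. Given $k$, take $Z_1,\dots,Z_{s+1}$ from Lemma \ref{lem:neg} with $p_i=p_{ik}$, and take an independent uniform sign $\chi$. Put
\[
b(x)=Z_ih_k(x)+\chi\,sc\,\bar h(x)\qquad(x\in V_i).
\]
Every outcome of $b$ has mean zero on each part, and $\E b(x)=0$ for each $x$. For $x$ and $y$ in different parts, $\E b(x)b(y)$ is exactly the negative of the main term in \eqref{eq:cov}.

Index a new template by the pairs $(\ell,b)$, with weight $\nu_\ell\Pr(b)$, set $S_\ell$ and function $a_\ell+b$. Conditions (T1) and (T2) still hold. Since $\ell$ and $b$ are independent on each $\Omega_{ij}$, the covariances add, and so $\beta=O(s^{-3/2})$. Moreover,
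\[
1+a_\ell(x)+b(x)=1+Z_ih_k(x)+O(s^{-1/2})\in[\delta/2,\,2/\delta].
\]
As $c+\beta=o(1/s)$, Lemma \ref{lem:red}(ii) applies for large $s$. Thus $c(s+1,s)\geq\kappa s^{-3/2}$ for every fixed $\kappa<2$ and all large $s$.
\end{proof}

\section{Concluding remarks}\label{sec:conc}

For large $s$, the threshold is not monotone in the number of parts. It falls from order $s^{-1}$ at $r=s$ to order $s^{-3/2}$ at $r=s+1$ and order $s^{-2}$ at $r=s+2$, and it has returned to order $s^{-1}$ by $r=2s$.

We have not determined the leading constant for $r=s$ or for $r\geq s+3$. For $r=s$, Theorem \ref{thm:s}, Lemma \ref{lem:tensor} and the construction in \cite{DHLP} place $s\cdot c(s,s)$ between $\frac1{10}$ and $2\sqrt2-2+o(1)$. The corresponding constant is also unknown for non-partite graphs.

The bound $c(s+2,s)\leq1/(s-1)^2$ holds for every $s\geq3$, but we have proved equality only for $s\geq35$. It would be interesting to decide the remaining cases. By Lemma \ref{lem:tensor}, equality for $s=3$ would imply that the fractional triangle decomposition threshold is $\frac34$, which is a theorem of \cite{DP}.

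\end{document}
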